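\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\tw}{\widetilde w}
\newcommand{\tb}{\widetilde b}

\title{The height of random binary unlabelled trees:\\ local estimates in the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that a uniform non-plane unlabelled rooted binary tree with $n$ leaves has height~$h$, for every possible value $\log_2n\le h\le n-1$. The local theta law of Broutin and Flajolet is shown to hold for $n^{1/3}\ll h\ll n^{2/3}$, and this range is optimal. Outside it, saddle-point formulae take over. Short trees undergo two transitions, at $h\asymp n^{1/3}$ and at $2^h-n\asymp h$, and both are governed by the same solution of $(e^t-1)\psi=\psi*\psi$. The proofs follow the generating functions of trees of bounded height through the bottleneck of a nearly parabolic iteration.
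\end{abstract}

\section{Introduction}

The trees of this paper are \emph{rooted} and \emph{binary}: every node has zero or two children. They are also \emph{non-plane} and \emph{unlabelled}, which means that they are taken up to isomorphism. The size of a tree is its number of leaves, and its height is the largest number of edges between the root and a leaf. Let $\mathcal Y_n$ be the set of trees of size $n$, let $N_{h,n}$ be the number of those of height exactly~$h$, and let $H_n$ be the height of a uniform element of $\mathcal Y_n$. The probability $\Pr(H_n=h)=N_{h,n}/|\mathcal Y_n|$ is non-zero exactly when $\log_2n\le h\le n-1$.

Height was first understood for trees whose siblings can be told apart. De Bruijn, Knuth and Rice~\cite{BKR} treated general plane trees, and Flajolet and Odlyzko~\cite{FO82} treated simple varieties, among them plane binary trees. For these varieties, Flajolet, Gao, Odlyzko and Richmond~\cite{FGOR} obtained asymptotic equivalents when $h$ is within a factor $O(\sqrt{\log n})$ of $\sqrt n$ and when $h=cn$, and bounds for other heights; see also~\cite{ADJ}. At the opposite end, Flajolet and Odlyzko~\cite{FO84} estimated the coefficients of iterated polynomials, which covers plane binary trees when $n/2^h$ stays away from $0$ and~$1$. General plane trees are special in that their recurrence is a M\"obius map and can be solved exactly. Precise counts of short trees in that model appear in the work of Addario-Berry, Corsini, Maitra and \"Unel~\cite{ACMU}.

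For non-plane binary trees, Broutin and Flajolet~\cite{BF08,BF12} proved that
\begin{equation}\label{eq:BF}
\Pr(H_n=h)\sim\frac{\lambda}{\sqrt n}\,\vartheta\Big(\frac{\lambda h}{\sqrt n}\Big),
\qquad
\vartheta(x):=\frac1{2x}\sum_{k\ge1}(k^4x^4-6k^2x^2)e^{-k^2x^2/4},
\end{equation}
uniformly for $h/\sqrt n$ in a compact subset of $(0,\infty)$, where $\lambda\doteq1.13003$. They extended this range by factors of order $\sqrt{\log n}$, and gave an exponential upper bound for heights linear in~$n$. Drmota and Gittenberger~\cite{DG} studied height and profile when all degrees are allowed. Later work established scaling limits~\cite{MM,PS} and sub-Gaussian bounds on the upper tail~\cite{PS}.

We give an asymptotic equivalent of $N_{h,n}$ for \emph{all} heights. In particular, \eqref{eq:BF} holds for $n^{1/3}\ll h\ll n^{2/3}$, and neither bound can be relaxed. The results are stated in~\S\ref{sec:asy}, and their ranges are as follows.
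\begin{center}
\begin{tabular}{lll}
\toprule
Range & Form of the estimate & Statement\\
\midrule
$2^h-n=O(h)$ & Euler numbers and the function $\psi$ & Theorem~\ref{thm:full}\\
$2^h-n\gg h$ and $h\ll n^{1/3}$ & saddle point beyond the singularity & Theorem~\ref{thm:short}\\
$cn^{1/3}\le h\le Cn^{2/3}$ & theta law with two correction factors & Theorem~\ref{thm:theta}\\
$\sqrt n\ll h\le n-1$ & saddle point before the singularity & Theorem~\ref{thm:tall}\\
\bottomrule
\end{tabular}
\end{center}
Any sequence of admissible pairs $(n,h)$ with $n\to\infty$ has a subsequence in one of these ranges, so no case is left out. As far as we know, no such complete description was available for plane binary trees either. We use~\eqref{eq:BF} as a known result when $h\asymp\sqrt n$, and we do not give rates for the relative errors.

Several ideas are borrowed. The recurrences, and the treatment of the P\'olya terms as a perturbation, come from~\cite{BF08,BF12}. The saddle-point arguments extend those of~\cite{FGOR,FO84}. The change of variable in \S\ref{sec:near} is an approximate Fatou coordinate, as in the theory of parabolic implosion~\cite{Douady,Shishikura}; see~\cite{AB} for a non-autonomous version of that theory. The function $\psi$ is a Borel transform of the kind studied by \'Ecalle (see~\cite{DS}). Bodini, Genitrini and Nurligareev~\cite{BGN} recently used a Fatou coordinate to count the deepest leaves of plane binary trees.

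\section{Trees and generating functions}\label{sec:gf}

The letters $c,C$ denote positive constants that may change from line to line, and $a\ll b$ means $a=o(b)$. Asymptotic statements are proved along arbitrary sequences satisfying the hypotheses. They are therefore uniform, and we may pass to subsequences freely.

\smallskip
\emph{Tree enumeration.}
The generating function $y(z)=\sum_n|\mathcal Y_n|z^n$ satisfies $y(z)=z+\frac12y(z)^2+\frac12y(z^2)$. We recall Otter's results~\cite{Otter}, in the form of~\cite[Lemma~1]{BF12}. The radius of convergence is $\rho\doteq0.40270$, and $y(\rho)=1$. The function $E(z):=\frac14(2z+y(z^2)-1)$ is analytic for $|z|<\sqrt\rho$. With $\lambda^2=2\rho+2\rho^2y'(\rho^2)$, one has
\begin{equation}\label{eq:otter}
y=1-2\sqrt{-E},\qquad E(\rho e^\zeta)=\frac{\lambda^2\zeta}4\,(1+O(\zeta)),\qquad
|\mathcal Y_n|\sim\frac{\lambda}{2\sqrt\pi}\,n^{-3/2}\rho^{-n}.
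\end{equation}

\emph{Height.}
Let $y_j$, $d_j=y_j-y_{j-1}$ and $e_j=y-y_j$ be the generating functions of trees of height at most~$j$, equal to~$j$ and greater than~$j$. Thus $N_{h,n}=[z^n]d_h$. Starting from $y_{-1}=0$ and $y_0=z$,
\begin{equation}\label{eq:rec}
y_{j+1}=z+\tfrac12y_j^2+\tfrac12y_j(z^2),\qquad
d_{j+1}=\tfrac12(y_j+y_{j-1})d_j+\tfrac12d_j(z^2).
\end{equation}
A tree of height $j$ has at least $j+1$ leaves, so $|e_j(z)|\le(|z|/\rho)^{j+2}$ for $|z|\le\rho$. For nearly complete trees we use the reversed polynomials $Y_j(u):=u^{2^j}y_j(1/u)$, which satisfy $Y_1=1+u$ and
\begin{equation}\label{eq:recY}
Y_{j+1}=u^{2^{j+1}-1}+\tfrac12Y_j^2+\tfrac12Y_j(u^2).
\end{equation}
Put $w_j:=(y_j-1)/2$ and $\tw_j:=(Y_j-1)/2$. Both sequences obey a recurrence of the form
\begin{equation}\label{eq:normal}
w_{j+1}=w_j+w_j^2+\eps^2+\eta_j.
\end{equation}
For $w_j$ we take $\eps^2=E(z)$ and $\eta_j=-\frac14e_j(z^2)$, so that $|\eta_j|\le2^{-j}$ for $|z|\le0.44$. For $\tw_j$ we take $\eps=u/2=\tw_1$ and $\eta_j=\frac12\tw_j(u^2)-\frac14u^2+\frac12u^{2^{j+1}-1}$.

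\begin{lemma}\label{lem:b}
$(i)$ There is a real constant $b$ such that $2/e_j(\rho)=j+\log j+b+o(1)$.

$(ii)$ For the reversed sequence, if $j\ge1$ and $8j|u|^2\le1$, then
\[\eta_j=\tfrac14(j-1)u^4+O\big(j^2|u|^6+|u|^{2^{j+1}-1}\big).\]
\end{lemma}
\begin{proof}
$(i)$ The numbers $x_j=e_j(\rho)/2\in(0,\frac12)$ tend to~$0$ and satisfy $x_{j+1}=x_j-x_j^2+|\eta_j|$. They dominate an orbit of $x\mapsto x-x^2$, so $x_j\ge c/j$. Hence $1/x_{j+1}=1/x_j+1+x_j+O(x_j^2+j^22^{-j})$. Summation gives in turn $x_j\sim1/j$, then $1/x_j=j+O(\log j)$, then the claim.

$(ii)$ By~\eqref{eq:recY}, $\tw_j=\frac12u+\frac12(j-1)u^2+\cdots$ has non-negative coefficients. We have $\tw_j(x)\le x$ for $0<x\le1/(4j)$, by induction: the bounds up to rank $j$ give $\tw_{j+1}(x)\le x/2+2jx^2$. Therefore $[u^k]\tw_j\le(4j)^{k-1}$, and the claim follows.
\end{proof}

\emph{The limit function.}
We need one classical fact of complex dynamics: the map $w\mapsto w+w^2$ has a repelling Fatou coordinate, whose inverse is entire (see~\cite[\S10]{Milnor}, and~\cite{DS,LY} for the expansion). Precisely, there is an entire function $U$, real on the real axis, such that
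\begin{equation}\label{eq:U}
U(\sigma+1)=U(\sigma)+U(\sigma)^2,\qquad
\frac1{U(\sigma)}=-\sigma-\log(-\sigma)+o(1)\quad(|\sigma|\to\infty,\ \Re\sigma\le0).
\end{equation}
For $t>0$, define $\psi(t)$ by
\begin{equation}\label{eq:psi}
(1-e^{-t})\psi(t)=\frac1{2i\pi}\int_{-i\infty}^{i\infty}\big(U(\sigma)-U(\sigma-1)\big)e^{-t\sigma}\,d\sigma .
\end{equation}

\begin{lemma}\label{lem:psi}
The function $\psi$ is continuous and positive, and $\psi(t)=1+t\log(1/t)+O(t)$ as $t\to0$. Moreover,
\[
U(\sigma)=\int_0^\infty\psi(t)e^{\sigma t}\,dt\quad(\Re\sigma<0),\qquad
(e^t-1)\psi(t)=\int_0^t\psi(x)\psi(t-x)\,dx .
\]
\end{lemma}
\begin{proof}
With $p=-\sigma$, \eqref{eq:U} gives $U(\sigma)-U(\sigma-1)=U(\sigma-1)^2=p^{-2}+2p^{-3}\log p+O(|p|^{-3})$ for large $|p|$ with $\Re p\ge0$. So the right side $\varphi(t)$ of~\eqref{eq:psi} is real, continuous and bounded, and the line of integration may be moved to the left. It follows that $\varphi(t)=0$ for $t\le0$. The line $\Re p=1/t$ yields $\varphi(t)=t+t^2\log(1/t)+O(t^2)$ as $t\to0^+$.

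By Fourier inversion, $U(\sigma)-U(\sigma-1)=\int_0^\infty\varphi(t)e^{\sigma t}dt$ for $\Re\sigma<0$. Summing this at $\sigma,\sigma-1,\dots$ gives the formula for $U$, and~\eqref{eq:U} then gives the convolution equation. That equation would fail at a first zero of~$\psi$, so $\psi>0$.
\end{proof}

In particular, $U$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. Its inverse $\Phi$ satisfies $\Phi(w+w^2)=\Phi(w)+1$, and $\Phi(w)=-1/w+\log w+o(1)$ as $w\to0$.

\smallskip
\emph{Analysis.}
For $z$ slightly larger than $\rho$, the sequence $w_j$ spends about $\pi/\eps$ steps near~$0$, and then grows doubly exponentially. If it leaves at step $h$, a change of order $h^{-3}$ in $z$ shifts this time by one step. The coefficient of $z^n$ feels such a change as soon as $n$ is of order~$h^3$. This explains the threshold $n^{1/3}$. The sequence $\tw_j$ goes through a similar bottleneck when $u$ is small.

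\smallskip
\emph{Plan.}
Section~\ref{sec:away} contains the estimates away from $\rho$. Section~\ref{sec:near} analyses~\eqref{eq:normal} for small~$\eps$. Section~\ref{sec:main} describes the exit from the two bottlenecks and the growth that follows it. Coefficients are extracted in Section~\ref{sec:asy}.

\section{Estimates away from the singularity}\label{sec:away}

We treat first the points whose argument is not small, then those well inside the disc of convergence.

\begin{lemma}\label{lem:far}
For every $\theta_0>0$ there are $c,C>0$ such that, for $|z|\le\rho+c$, $|\arg z|\ge\theta_0$ and $j\ge0$,
\[|y_j(z)|\le1-c,\qquad |y_j'(z)|\le C,\qquad |d_j(z)|\le Ce^{-cj}.\]
\end{lemma}
\begin{proof}
We have $|z+\frac12y_j(z^2)|\le|z+\frac12z^2|+\frac12(y(|z|^2)-|z|^2)$. The right side is less than $\frac12$ when $|z|\le\rho$ and $z\ne\rho$. By compactness it is at most $\frac12(1-c^2)$ in the stated region, for some small $c$. Then~\eqref{eq:rec} gives $|y_j|\le1-c$ by induction. Consequently $|y_{j+1}'|\le(1-c)|y_j'|+C$ and $|d_{j+1}|\le(1-c)|d_j|+2^{-j}$. The lemma follows after decreasing~$c$.
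\end{proof}

\begin{lemma}\label{lem:inside}
Fix $r_1<\rho$ and put $\gamma=r_1/\rho$. Uniformly for $z=re^{i\theta}$ with $0<r\le r_1$ and $|\theta|\le\pi$,
\[|d_h(z)|\le Cr\,y(r)^h\big(e^{-chr\theta^2}+\gamma^{h/2}\big).\]
Moreover, there is $\theta_1>0$ such that, for $|\theta|\le\theta_1$, the limit $D(z):=\lim_hd_h(z)/y(z)^h$ exists and $d_h(z)=y(z)^h(D(z)+O(r\gamma^{h/2}))$. The function $D(z)/z$ is continuous on this closed sector, equals $1$ at~$0$, and is positive on $[0,r_1]$.
\end{lemma}
\begin{proof}
Let $q_j(z)=d_j(z)/(r\,y(r)^j)$ and $\phi=y(z)/y(r)$. We have $|e_{j-1}(z)|\le(r/\rho)^{j+1}$ and $|d_j(z^2)|\le r^{j+1}d_j(r)$, and also $y(r)\ge r$. So~\eqref{eq:rec} reads
\[q_{j+1}(z)=\phi\,q_j(z)+O(\gamma^jq_j(r)).\]
Taking $z=r$ shows that $q_j(r)$ is bounded. Unfolding the recurrence then gives $|q_h(z)|\le C(|\phi|^{h/2}+\gamma^{h/2})$. The terms $z+z^2$ of $y$ alone ensure $|\phi|\le1-cr\theta^2$, which proves the first claim.

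For small $|\theta|$ we have $|\phi|\ge\gamma^{1/2}$, and $q_j/\phi^j$ has increments $O(\gamma^{j/2})$. Thus $d_j/(zy^j)$ converges uniformly at the stated rate. Each of these functions is continuous and equals $1$ at~$0$. Finally, $q_{j+1}(r)/q_j(r)\ge(y_j(r)+y_{j-1}(r))/(2y(r))$, and the product of these positive lower bounds converges. Hence $D(r)>0$.
\end{proof}

\section{Estimates near the singularity}\label{sec:near}

We compare~\eqref{eq:normal} with the differential equation $w'=w^2+\eps^2$. Put
\[
S(s):=\frac{\sin\eps s}\eps,\qquad T(s):=-\eps\cot\eps s,\qquad\text{so that}\quad T'=T^2+\eps^2=S^{-2}.
\]
These functions are even in $\eps$, and reduce to $s$ and $-1/s$ when $\eps=0$.

\begin{lemma}[One step]\label{lem:step}
Let $w_j=T(s_j)$ and $\mu_j:=\eta_jS(s_j)^2$. Suppose that $|w_j|$, $|\eps|$ and $|\mu_j|$ are below a small absolute constant. Then $w_{j+1}=T(s_{j+1})$, where
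\[
s_{j+1}:=s_j+\frac{\arctan\eps\tau_j}{\eps},\qquad \tau_j:=\frac{1+\mu_j}{1+(1+\mu_j)w_j}.
\]
We have $w_{j+1}-w_j=(1+\mu_j)S(s_j)^{-2}$ and $s_{j+1}-s_j=1+O(|w_j|+|\eps|^2+|\mu_j|)$. Furthermore,
\begin{equation}\label{eq:step}
s_{j+1}-s_j-\log\frac{S(s_{j+1})}{S(s_j)}=1+\mu_j+O(|w_j|^2+|\eps|^2+|\mu_j|^2).
\end{equation}
\end{lemma}
\begin{proof}
Drop the index $j$ and write $\delta=\eps^{-1}\arctan\eps\tau=\tau+O(\eps^2)$. The addition formulae give
\[
T(s+\delta)-w=\frac{\tau\,(w^2+\eps^2)}{1-w\tau}=(1+\mu)(w^2+\eps^2),\qquad
\frac{S(s+\delta)}{S(s)}=\frac{\cos\eps\delta}{1+(1+\mu)w}.
\]
The first identity is~\eqref{eq:normal}. The estimates follow by expanding $\tau$ and the logarithm of the second identity to first order in $w$.
\end{proof}

For the sequence $w_j=(y_j-1)/2$, we start at a large fixed rank $J$, with $s_J:=-\eps^{-1}\arctan(\eps/w_J)$. By Lemma~\ref{lem:b},
\begin{equation}\label{eq:start}
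\lim_{z\to\rho}s_J=2/e_J(\rho)=J+\log J+b+o(1)\qquad(J\to\infty).
\end{equation}
When $\eps$ is far from the real axis in argument, the sequence converges. The next lemma is a variant of the main approximation of~\cite{BF12}, valid in a wider sector.

\begin{lemma}[Convergence in a sector]\label{lem:sector}
Let $z\ne\rho$ be close enough to $\rho$, and suppose that a square root $\eps$ of $E(z)$ satisfies $\Im\eps\ge|\eps|/4$. Then, for all $j$ beyond an absolute constant,
\[|w_j|\le|\eps|+C/j,\qquad |d_{j+1}|\le Cj^{-2}e^{-|\eps|j/8}.\]
If moreover $j|\eps|\ge1$, then, with $y=y(z)=1+2i\eps$,
\[d_{j+1}=2(1-y)^2y^j\Big(1+O\big(|\eps|\log(1/|\eps|)+e^{-|\eps|j/4}\big)\Big).\]
\end{lemma}
\begin{proof}
We show by induction that $|s_j-j|\le j/8$ for $j\ge J$. The case $j=J$ follows from~\eqref{eq:start}. Assume the bound for $j$, and put $q_j=e^{2i\eps s_j}$. Then $|q_j|\le e^{-|\eps|j/4}$, whence
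\[
|w_j-i\eps|=\Big|\frac{2\eps q_j}{1-q_j}\Big|\le\frac Cj\,e^{-|\eps|j/8},\qquad
|\mu_j|\le2^{-j}|s_j|^2e^{2|\eps s_j|}\le C2^{-j/2}.
\]
If $J$ is large and $\eps$ small, Lemma~\ref{lem:step} gives $|s_{j+1}-s_j-1|\le1/8$, which completes the induction. The same lemma gives
\[d_{j+1}=2(1+\mu_j)(1-y)^2\frac{q_j}{(1-q_j)^2},\]
and the bound on $d_{j+1}$ follows. Finally, $\tau_j=(1+i\eps)^{-1}+O(|w_j-i\eps|+|\mu_j|)$, so that
\[
\frac{q_{j+1}}{q_j}=\frac{1+i\eps\tau_j}{1-i\eps\tau_j}=y\Big(1+O\big(|\eps|(j^{-1}e^{-|\eps|j/8}+2^{-j/2})\big)\Big).
\]
Since $q_J=1+O(\eps)$, multiplying gives $q_j=y^j(1+O(|\eps|\log(1/|\eps|)))$ uniformly in $j$.
\end{proof}

The next lemma has no restriction on the argument of $\eps$, and applies to both sequences. Let $\Delta(s)$ be the distance from $s$ to the zeros of $S$.

\begin{lemma}[Passage through the bottleneck]\label{lem:passage}
Let $A\ge1$, and let $K$ be large enough in terms of~$A$. Let $0\le j_0\le j_1\le m$, with $m\ge K$ and $|\eps|\le A/m$. Let $(w_j)$ satisfy~\eqref{eq:normal}, with $w_{j_0}=T(s_{j_0})$, $|s_{j_0}|\le Am$ and $|S(s_{j_0})|\ge K$. Put
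\[\beta:=s_{j_0}-j_0-\log|S(s_{j_0})|,\qquad\Delta_j:=\Delta(\beta+j).\]
Assume that $\Delta_j\ge K$ and $|\eta_j|\Delta_j^2\le1/K$ for $j_0\le j\le j_1$, and that $\sum_{j=j_0}^{j_1}|\eta_j|\Delta_j^2\le A$. Then Lemma~\ref{lem:step} applies for all these $j$, and
\[|S(s_j)|\asymp\Delta_j,\qquad w_j=O(1/\Delta_j),\qquad s_j=\beta+j+O(\log\Delta_j).\]
If all the data are real and $S(s_{j_0})>0$, then $S(s_j)>0$ and
\begin{equation}\label{eq:real}
s_j-\log S(s_j)=\beta+j+\sum_{j_0\le l<j}\mu_l+O(1/K).
\end{equation}
The implied constants depend only on $A$.
\end{lemma}
\begin{proof}
All the points below lie in the disc $|s|\le(A+2)m$. There, $|S(s)|\asymp\Delta(s)$ and $T(s)=O(1/\Delta(s))$. Only $O(1)$ zeros of $S$ can be nearest to a point of the disc, so $\sum_j\Delta_j^{-2}=O(1/K)$.

We prove by induction that $\Delta_j/2\le\Delta(s_j)\le2\Delta_j$. This holds at $j_0$, since $|s_{j_0}-\beta-j_0|=\log|S(s_{j_0})|$ is small compared with $\Delta(s_{j_0})$. Suppose it holds up to $j-1$. Then Lemma~\ref{lem:step} applies at each $l<j$ and gives $|s_{l+1}-s_l-1|\le\frac12$. In particular $\Delta(s_j)\asymp\Delta_j$. Summing~\eqref{eq:step}, we get
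\[
s_j-\log|S(s_j)|-i\omega=\beta+j+\sum_{j_0\le l<j}\mu_l+O(1/K),
\]
where $\omega$ is the change of $\arg S$ along the polygonal line through $s_{j_0},\dots,s_j$.

The real part increases strictly along this line. So the argument of $s-s_*$ changes by at most $2\pi$, for any zero $s_*$ of $S$. On the disc, $S$ is the product of $O(1)$ such factors, a constant, and a function of $\eps s$ with bounded logarithm. Hence $\omega=O(1)$. Also $\sum|\mu_l|=O(1)$. Therefore $|s_j-\beta-j|\le\log\Delta_j+O(1)\le\Delta_j/2$, which completes the induction. In the real case $\omega=0$.
\end{proof}

\section{Main approximation}\label{sec:main}

We treat the two bottlenecks together. Put
\[\tb:=\log\frac{\pi}{\sqrt8}+\frac{\pi^2}{16}-\frac32\doteq-0.7781 .\]
For large $m$, define polynomials $P_j$, a scale $\kappa_m$, a centre $x_m$ and a function $F_m$ by
\[
\begin{array}{lllll}
\text{Case I:}&P_j=y_j,&\kappa_m=\dfrac{8\pi^2}{\lambda^2m^3},&x_m=\rho\exp\dfrac{4\pi^2}{\lambda^2(m+b)^2},&F_m(\sigma)=\tfrac12d_m(x_me^{\kappa_m\sigma});\\[3mm]
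\text{Case II:}&P_j=Y_j,&\kappa_m=\dfrac1m,&x_m=\dfrac{\pi}{2(m-\log m+\tb)},&F_m(\sigma)=\tfrac12\dfrac{d}{d\sigma}Y_m(x_me^{\kappa_m\sigma}).
\end{array}
\]
In both cases $\log(x_m/x_{m+1})\sim\kappa_m\sim\kappa_{m+1}$.

\begin{proposition}[Exit from the bottleneck]\label{prop:exit}
In both cases there is $K_*>0$ such that the following hold as $m\to\infty$.

$(i)$ For each fixed integer $k$, $P_{m+k}(x_me^{\kappa_m\sigma})\to1+2U(\sigma+k)$ locally uniformly in $\sigma\in\mathbb C$.

$(ii)$ In the rectangle $\mathcal R_m=\{-m/2\le\Re\sigma\le-K_*,\ |\Im\sigma|\le\pi/\kappa_m\}$, one has $F_m(\sigma)=O(|\sigma|^{-2})$. Moreover $F_m(\sigma)\sim\sigma^{-2}$ there when $1\ll|\sigma|\ll m$.

$(iii)$ Let $x=x_me^{\kappa_m\sigma_0}$ with $-K_*-2\le\sigma_0\le-K_*$. The curve $\theta\mapsto P_m(xe^{i\theta})$, $|\theta|\le\pi$, has bounded length. For each $\delta>0$, the maximum of $|P_m(xe^{i\theta})|/P_m(x)$ over $\delta\kappa_m\le|\theta|\le\pi$ stays bounded away from~$1$.
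\end{proposition}
\begin{proof}
All functions are evaluated at $x_me^{\kappa_m\sigma}$. Let $\Sigma=\{|\sigma|\ge K_*/2,\ |\arg\sigma|\ge\pi/4\}$. It contains the disc of radius $|\sigma|/10$ about each point $\sigma$ of $\mathcal R_m$. Lemma~\ref{lem:passage} will be used with an absolute constant $A$.

\smallskip
\emph{Complex $\sigma$, Case I.}
Let first $\sigma\in\Sigma$ and $|\sigma|\le10m$. By~\eqref{eq:otter},
\begin{equation}\label{eq:xi}
\xi:=\frac{(m+b)^2\eps^2}{\pi^2}=1+\frac{2\sigma}m\big(1+O(1/m)\big).
\end{equation}
Thus $|\arg(1-\xi)|\le5\pi/6$, and $|1-q\xi|\asymp1-q+q|\sigma|/m$ for $0\le q\le1$. For $0<s\le m+b$, we have $S(s)=s\prod_{k\ge1}(1-q\xi/k^2)$ with $q=s^2/(m+b)^2$. The product over $k\ge2$ has modulus of order~$1$, so
\[\Delta(s)\asymp|S(s)|\asymp\min(s,\ m+b-s+|\sigma|).\]
Take $j_0=J$ large and fixed. Then $|\beta-b|\le1$ by~\eqref{eq:start}, and $\Delta_j\asymp\min(j,m-j+|\sigma|)$ for $J\le j\le m$ if $K_*$ is large. Since $|\eta_j|\le2^{-j}$, Lemma~\ref{lem:passage} applies. It gives $w_m=O(1/|\sigma|)$ and
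\[F_m=(1+\mu_{m-1})S(s_{m-1})^{-2}=O(|\sigma|^{-2}).\]
If $1\ll|\sigma|\ll m$, choose the sign of $\eps$ so that $\pi/\eps=m-\sigma(1+o(1))$. Then $s_{m-1}-\pi/\eps\sim\sigma$ and $\mu_{m-1}\to0$, so $F_m\sim\sigma^{-2}$.

Let next $\sigma\in\Sigma$ and $10m\le|\sigma|\le2\theta_0/\kappa_m$, with $\theta_0$ small. Here $\log(z/\rho)=\kappa_m(\sigma+m/2+O(1))$. So $|\arg E|\ge\pi/5$ and $|\eps|\asymp|\kappa_m\sigma|^{1/2}\ge c/m$. Lemma~\ref{lem:sector} gives $w_m=O(|\eps|)$ and $F_m=O(m^{-6}|\eps|^{-4})=O(|\sigma|^{-2})$. Together with the previous range and Cauchy's estimate, this shows that
\begin{equation}\label{eq:wm}
w_m=O\big(|\sigma|^{-1}+|\kappa_m\sigma|^{1/2}\big),\qquad
\frac{dw_m}{d\sigma}=O\big(|\sigma|^{-2}+\kappa_m^{1/2}|\sigma|^{-1/2}\big)
\end{equation}
in the part of $\mathcal R_m$ where $|\arg z|\le\theta_0$. Lemma~\ref{lem:far} covers the rest of $\mathcal R_m$. This proves $(ii)$ and the bound on the length.

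\smallskip
\emph{Complex $\sigma$, Case II.}
Write $M=m-\log m+\tb$, so that $\pi/(4\eps)=Me^{-\sigma/m}$. Let $\sigma\in\Sigma$, with $|\Re\sigma|\le m$ and $|\Im\sigma|\le5m$. Since $\tw_1=\eps$, we may take $j_0=1$ and $s_1=3\pi/(4\eps)$. Then
\begin{equation}\label{eq:betaII}
\beta-\frac\pi\eps=-Me^{-\sigma/m}-1+\log\big(\sqrt2\,|\eps|\big).
\end{equation}
So $\Delta_j$ is the distance from a real number $j-\log m+O(1)$ to the set $Me^{-\sigma/m}(1+4\mathbb Z)$. In our region, $e^{-\sigma/m}$ is at distance at least $c|\sigma|/m$ from $[0,1]$, and $3|e^{-\sigma/m}|\ge3/e>1$. Hence $c|\sigma|\le\Delta_j\le Cm$ for $1\le j\le m$, if $K_*$ is large. Lemma~\ref{lem:b} gives $\eta_j=O(m^{-3})$, so Lemma~\ref{lem:passage} applies and $\tw_m=O(1/|\sigma|)$. If $1\ll|\sigma|\ll m$, then $s_m-\pi/\eps\sim\sigma$, and $\tw_m\sim-1/\sigma$. Cauchy's formula on discs of radius $|\sigma|/10$ now gives $(ii)$, and $(ii)$ gives the bound on the length.

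\smallskip
\emph{Real $\sigma$.}
Fix $\sigma\in\mathbb R$ and a large integer $k$, and take $\eps>0$. Let $\mathcal E$ denote any quantity with $\lim_{k\to\infty}\limsup_{m\to\infty}|\mathcal E|=0$. We claim that
\begin{equation}\label{eq:phase}
s_{m-k}-\log S(s_{m-k})=\pi/\eps+\sigma-k+\mathcal E.
\end{equation}
In both cases we apply~\eqref{eq:real} with $j_1=m-k$ and $K=k/3$.

In Case~I, take $j_0=k$. As in~\eqref{eq:xi}, $\pi/\eps=m+b-\sigma+o(1)$. By~\eqref{eq:start}, $\beta=b+\mathcal E$. So $\Delta_j=\min(j,m-\sigma-j)+O(1)$, the hypotheses hold, and $\sum\mu_l=\mathcal E$. This gives~\eqref{eq:phase}.

In Case~II, take $j_0=1$. By~\eqref{eq:betaII}, $\beta-\pi/\eps=-m+\sigma-\tb-1+\log(\pi/\sqrt8)+o(1)$, and the hypotheses hold again. We have $\eps m\to\pi/4$ and $\eps s_l=3\pi/4+\eps l+o(1)$. So Lemma~\ref{lem:b} gives
\[
\sum_{l<m-k}\mu_l=4\eps^2\sum_{l<m-k}l\sin^2(\eps s_l)+o(1)\longrightarrow
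4\int_0^{\pi/4}x\sin^2\Big(\frac{3\pi}4+x\Big)dx=\frac{\pi^2}{16}-\frac12 .
\]
Then~\eqref{eq:phase} follows from the definition of $\tb$.

Write now $w_j$ for either sequence, and put $p=\pi/\eps-s_{m-k}=k+O(\log k)$. As $m\to\infty$, we have $S(s_{m-k})=p+o(1)$ and $w_{m-k}=1/p+o(1)$. So~\eqref{eq:phase} says that $\Phi(w_{m-k})=\sigma-k+\mathcal E$. In the last $k$ steps, $\eps$ and the $\eta_j$ tend to~$0$, so $\Phi(w_m)=\sigma+\mathcal E$. Since $w_m$ does not depend on~$k$, we conclude that $w_m\to U(\sigma)$.

\smallskip
\emph{Conclusion.}
The polynomial $P_m$ has non-negative coefficients. So convergence for real $\sigma$ implies local boundedness for complex $\sigma$, and Vitali's theorem gives $(i)$ for $k=0$. The general case follows from $\log(x_m/x_{m+k})=k\kappa_m+o(\kappa_m)$.

It remains to prove the second half of $(iii)$. Put $\theta=\kappa_m\tau$. For bounded $\tau$, use $(i)$ and the inequality $|U(\sigma_0+i\tau)|<U(\sigma_0)$ for $\tau\ne0$, which follows from Lemma~\ref{lem:psi}. For $|\tau|$ beyond a large constant, $|P_m|\le1+U(-K_*-2)$. In Case~II this comes from $\tw_m=O(1/|\sigma|)$. In Case~I it comes from~\eqref{eq:wm} and Lemma~\ref{lem:far}, with a smaller $\theta_0$. On the other hand, $P_m(x)\ge1+2U(-K_*-2)+o(1)$.
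\end{proof}

We now follow the polynomials after the exit. Consider a sequence of real numbers $v>\log\rho$, either all non-positive or all positive. In the first situation put $P_j=y_j$ and $x=e^v$. In the second put $P_j=Y_j$ and $x=e^{-v}$. Thus $x\le1$, and
\[P_{j+1}=\tfrac12P_j^2+B_j,\qquad B_j(z)=\tfrac12P_j(z^2)+z^{a_j},\qquad 1\le a_j<2^{j+1}.\]
After passing to a subsequence, we choose a rank $m$ and a scale $\kappa$ as follows.
\begin{itemize}
\item If $v\to\log\rho$ (Case I) or $v\to\infty$ (Case II), choose $m\to\infty$ such that $x=x_me^{\kappa_m\sigma_0}$ with $\sigma_0\in[-K_*-2,-K_*]$ convergent. Put $\kappa=\kappa_m$.
\item Otherwise $x$ has a limit $x_\infty$, and $P_j(x_\infty)\to\infty$ with $j$, because $x_\infty>\rho$ or because $[u^2]Y_j=j-1$. Fix $m\ge1$ with $P_m(x_\infty)>1$, and put $\kappa=1$.
\end{itemize}
Let $Q_k(\sigma):=P_{m+k}(xe^{\kappa\sigma})$ and $p_k:=Q_k(0)$. Let $L_k$ be the length of the curve $Q_k(i\tau)$, $|\tau|\le\pi/\kappa$.

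\begin{proposition}[Growth after the exit]\label{prop:growth}
The following hold uniformly along the sequence, for all $k$ beyond a constant.

$(i)$ In a fixed disc about $0$, $Q_k(\sigma)=2\exp\big(2^kg(\sigma)+O(e^{-c2^k})\big)$. Here $g$ is analytic, uniformly bounded and independent of $k$, and $g(0),g'(0),g''(0)\ge c$.

$(ii)$ $L_k=O(3^kp_k)$.

$(iii)$ For each $\delta>0$, the maximum modulus and the length of $Q_k(i\tau)$ over $\delta\le|\tau|\le\pi/\kappa$ are $O(p_ke^{-c2^k})$.
\end{proposition}
\begin{proof}
Let $\varrho_k$ be the maximum of $|Q_k(i\tau)|/p_k$ over $\delta\le|\tau|\le\pi/\kappa$. We start from the following facts. Each $Q_k$ converges locally uniformly along the sequence, and the limit of $p_k$ exceeds $1$ and tends to infinity with $k$. The first two derivatives of $\log Q_0$ at $0$ have positive limits. Finally, $L_0$ is bounded and $\varrho_0\le1-c$. When $m\to\infty$, these facts follow from Proposition~\ref{prop:exit} and Lemma~\ref{lem:psi}. When $m$ is fixed, they hold because $P_m$ has two consecutive non-zero coefficients.

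Fix $k_0$ such that $\ell:=\log(p_{k_0}/2)\ge10$. Since $p_{k+1}/2\ge(p_k/2)^2$, we have $p_k\ge c\exp(c2^k)$. Put $\pi_k:=p_k^2/(2p_{k+1})$. From $p_k\ge1$ and $B_{m+k}(x)\le\frac12p_k+1$ we get $\pi_k\ge\max(\frac14,1-3/p_k)$. Therefore $\prod_k\pi_k\ge c$.

$(i)$ Put $\ell_k=\log(Q_k/2)$, and take a fixed disc on which $|\ell_{k_0}-\ell|\le1$. We show by induction on $l=k-k_0$ that $|\ell_k-2^l\ell|\le2^{l+1}-1$ on this disc. At $z=xe^{\kappa\sigma}$, the induction hypothesis gives
\[
|Q_k|\ge2e^{2^l(\ell-2)},\qquad
|B_{m+k}(z)|\le\max(1,|z|)^{2^{m+k+1}}\big(\tfrac12Q_k(\Re\sigma)+1\big)\le2e^{2^l(\ell+3)}.
\]
The last inequality holds if the disc is small, because $|z|>1$ can occur only when $m$ is fixed. So $\chi=2B_{m+k}/Q_k^2$ satisfies $|\chi|\le e^{-3\cdot2^l}$, and $\ell_{k+1}=2\ell_k+\log(1+\chi)$. This completes the induction. It also proves the expansion, with $g=\lim2^{-k}\ell_k$, and $g(0)\ge2^{-k_0}\ell$.

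Now view $Q_k/p_k$ as the Laplace transform of a probability law on $[0,\infty)$. The law of rank $k+1$ is a mixture, which gives weight $\pi_k$ to the sum of two independent variables of rank~$k$. So the mean and the variance are each multiplied by at least $2\pi_k$. Hence $g'(0),g''(0)\ge c$.

$(ii)$ On $|z|=x$, with $j=m+k$,
\[|zB_j'(z)|\le\Big(\max_{l\le2^j}lx^l\Big)p_k+a_jx^{a_j}\le C2^kp_k,\]
since either $x\le\frac12$ or $m$ is fixed. Thus $L_{k+1}\le p_kL_k+C2^kp_k$. It follows that $L_{k+1}/p_{k+1}\le2L_k/p_k+C2^k$, which gives $(ii)$.

$(iii)$ We have $\varrho_{k+1}\le\pi_k\varrho_k^2+1-\pi_k$. A first consequence is $1-\varrho_{k+1}\ge\pi_k(1-\varrho_k)$, so that $\varrho_k\le1-c$ for all $k$. Next, put $\gamma_k=(2/p_k)^{1/2}$. Then $\gamma_{k+1}\le\gamma_k^2$ and $\varrho_{k+1}\le\varrho_k^2+\frac32\gamma_k^2$, so
\[\varrho_{k+1}+2\gamma_{k+1}\le(\varrho_k+2\gamma_k)^2.\]
For some fixed large $k$, the quantity $\varrho_k+2\gamma_k$ is bounded away from~$1$. Hence $\varrho_k=O(e^{-c2^k})$. The length at rank $k+1$ over the same range is at most $\varrho_kp_kL_k+C2^kp_k$, and $(ii)$ finishes the proof.
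\end{proof}

Applied to constant sequences, Proposition~\ref{prop:growth} shows that
\begin{equation}\label{eq:G}
G(v):=\lim_{j\to\infty}2^{-j}\log y_j(e^v)\qquad(v>\log\rho)
\end{equation}
exists and is positive and real-analytic, with $G''>0$. Indeed, for real $\sigma$,
\begin{equation}\label{eq:gG}
g(\sigma)=2^mG(v+\kappa\sigma)\quad\text{if }P_j=y_j,\qquad
g(\sigma)=2^m\big(G(v-\kappa\sigma)-v+\kappa\sigma\big)\quad\text{if }P_j=Y_j.
\end{equation}
Since $g'(0)\asymp1$, we have $G'(v)\asymp m^32^{-m}$ as $v\to\log\rho$, and $1-G'(v)\asymp m2^{-m}$ as $v\to\infty$. So $G'$ is an increasing bijection from $(\log\rho,\infty)$ to $(0,1)$.

\section{Asymptotic analysis and distribution estimates}\label{sec:asy}

We first read off the coefficients in the two transition windows.

\begin{lemma}\label{lem:coef}
Let $\nu$ be an integer and $t=\nu\kappa_m$. Suppose that $t=O(1)$ and $mt\to\infty$. Then
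\[
N_{m,\nu}\sim2\kappa_m(1-e^{-t})\psi(t)\,x_m^{-\nu}\quad\text{in Case I},\qquad
[u^\nu]Y_m\sim2\kappa_m\psi(t)\,x_m^{-\nu}\quad\text{in Case II}.
\]
\end{lemma}
\begin{proof}
Let $f$ be the coefficient of $e^{t\sigma}$ in $F_m(\sigma)$. It equals $\frac12x_m^\nu N_{m,\nu}$ in Case~I and $\frac12tx_m^\nu[u^\nu]Y_m$ in Case~II. By Cauchy's formula,
\[f=\frac{\kappa_m}{2i\pi}\int F_m(\sigma)e^{-t\sigma}d\sigma,\]
along any vertical segment crossing $\mathcal R_m$. We may assume that $t$ converges.

If the limit is positive, take $\Re\sigma=-K_*$. By Proposition~\ref{prop:exit}, $F_m$ converges dominatedly to $U(\sigma)-U(\sigma-1)$ or to $U'(\sigma)$. These are the Laplace transforms of $(1-e^{-t})\psi(t)$ and $t\psi(t)$, and Fourier inversion gives the claim.

If $t\to0$, take $\Re\sigma=-1/t$ and put $\sigma=-\zeta/t$. Proposition~\ref{prop:exit}$(ii)$ and dominated convergence give $f/(\kappa_mt)\to\frac1{2i\pi}\int_{\Re\zeta=1}\zeta^{-2}e^\zeta d\zeta=1$. This is the claim, since $\psi(t)\to1$.
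\end{proof}

\begin{theorem}[Local law of height in the optimal range]\label{thm:theta}
Let $\Psi(t):=e^{bt}\,t^{-1}(1-e^{-t})\,\psi(t)$, with $b$ as in Lemma~\ref{lem:b} and $\psi$ as in~\eqref{eq:psi}. For any fixed $c,C>0$, uniformly for $cn^{1/3}\le h\le Cn^{2/3}$,
\[
\Pr(H_n=h)\sim\frac{\lambda}{\sqrt n}\,\vartheta\Big(\frac{\lambda h}{\sqrt n}\Big)\;
\Psi\Big(\frac{8\pi^2n}{\lambda^2h^3}\Big)\;\exp\Big(-\frac{\lambda^4h^3}{8n^2}\Big).
\]
In particular, \eqref{eq:BF} holds whenever $n^{1/3}\ll h\ll n^{2/3}$. It fails for $h\sim an^{2/3}$ with any fixed $a>0$, and for $h\sim an^{1/3}$ with any sufficiently large fixed~$a$.
\end{theorem}
\begin{proof}
Put $x=\lambda h/\sqrt n$ and $t=8\pi^2n/(\lambda^2h^3)$. If $x$ has a finite positive limit, both correction factors tend to~$1$, and the statement is~\eqref{eq:BF}.

Suppose that $x\to0$. Poisson summation gives
\[
\vartheta(x)=32\pi^{5/2}\sum_{k\ge1}k^2\big(8\pi^2k^2x^{-6}-3x^{-4}\big)e^{-4\pi^2k^2/x^2}\sim256\,\pi^{9/2}x^{-6}e^{-4\pi^2/x^2}.
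\]
Apply Lemma~\ref{lem:coef} in Case~I, with $m=h$ and $\nu=n$. Since $x_h^{-n}=\rho^{-n}\exp(-4\pi^2/x^2+bt+O(t/h))$, we get
\[N_{h,n}\sim2n\kappa_h^2\,\Psi(t)\,\rho^{-n}e^{-4\pi^2/x^2}.\]
Division by $|\mathcal Y_n|$ gives the statement.

Suppose that $x\to\infty$, so that $\vartheta(x)\sim\frac12x^3e^{-x^2/4}$. We use Theorem~\ref{thm:tall} and its notation; its proof, given next, does not depend on the present one. There $\delta=\log(\rho/r)\sim(\lambda h/2n)^2$, $D(r)\sim2\lambda^2\delta$ and $\Lambda''(v)\sim\frac14\lambda\delta^{-3/2}$. The saddle point minimizes $h\Lambda(v)-nv$, so~\eqref{eq:Lambda} gives
\[
\log\big(y(r)^h(\rho/r)^n\big)=-\frac{\lambda^2h^2}{4(n-\lambda^2h/2)}+O\Big(\frac{h^4}{n^3}\Big)
=-\frac{x^2}4-\frac{\lambda^4h^3}{8n^2}+o(1).
\]
The other factors of $N_{h,n}$ are equivalent to $\rho^{-n}\lambda^5h^3n^{-7/2}/(4\sqrt\pi)$, and the statement follows.

The last assertion holds because $\Psi(t)=1+t\log(1/t)+O(t)$ exceeds $1$ for small $t>0$.
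\end{proof}

For tall trees, put $\Lambda(v):=\log y(e^v)$ for $v<\log\rho$. Its derivative increases from $1$ to $\infty$. The function $D$ is that of Lemma~\ref{lem:inside}.

\begin{theorem}[Tall trees]\label{thm:tall}
Let $h\gg\sqrt n$ and $n-h\to\infty$. Define $r=e^v$ by $h\Lambda'(v)=n$. Then
\[N_{h,n}\sim\frac{D(r)\,y(r)^h\,r^{-n}}{\sqrt{2\pi h\Lambda''(v)}}.\]
For fixed $k\ge0$, one has $N_{h,h+1+k}\sim h^k/k!$.
\end{theorem}
\begin{proof}
Put $V^2=h\Lambda''(v)$ and $I(\theta)=d_h(re^{i\theta})e^{-in\theta}/(D(r)y(r)^h)$. By Cauchy's formula, we must show that $V\int_{-\pi}^\pi I(\theta)\,d\theta\to\sqrt{2\pi}$.

\emph{The radius $r$ stays away from $\rho$.} Here $\Lambda'-1\asymp\Lambda''\asymp r$, so $V^2\asymp hr\asymp n-h\to\infty$. Also $\Lambda'''(v+i\theta)=O(r)$ for small $\theta$. Lemma~\ref{lem:inside} gives $I(\tau/V)\to e^{-\tau^2/2}$ and $|I(\tau/V)|\le C(e^{-c\tau^2}+\gamma^{h/2})$. Since $V\gamma^{h/2}\to0$, dominated convergence applies.

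\emph{The radius $r$ tends to $\rho$.} Put $\delta=\log(\rho/r)$ and $\zeta=\delta-i\theta$. By~\eqref{eq:otter}, for small $|\zeta|$,
\begin{equation}\label{eq:Lambda}
\Lambda(v+i\theta)=-\lambda\zeta^{1/2}-\tfrac12\lambda^2\zeta+O(|\zeta|^{3/2}),
\end{equation}
and this is a convergent series in $\zeta^{1/2}$ with real coefficients. Hence $\sqrt\delta\sim\lambda h/(2n)$, $R:=h\sqrt\delta\to\infty$ and $V^2\sim\lambda R/(4\delta^2)$. Lemma~\ref{lem:sector} applies for $|\theta|\le\theta_0$, with $|\eps|\asymp|\zeta|^{1/2}$. Letting $j\to\infty$ in it shows that $D(r)\sim2\lambda^2\delta$.

For fixed $\tau$ and $\theta=\tau/V$, we have $\theta=o(\delta)$, and the cubic term in the expansion of $h\Lambda$ is $O(R^{-1/2})$. So $I(\tau/V)\to e^{-\tau^2/2}$.

For $0\le\theta\le\theta_0$, the series gives $\Im\Lambda'(v+i\theta)\ge c\theta|\zeta|^{-3/2}$. Integrating, we get $\Re\Lambda(v+i\theta)\le\Lambda(v)-c\theta^2|\zeta|^{-3/2}$. Negative $\theta$ are symmetric. Thus, for $|\theta|\le\theta_0$ and $\tau=V\theta$,
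\[
|I(\theta)|\le C\,\frac{|\zeta|}\delta\,e^{-ch\theta^2|\zeta|^{-3/2}}\le C(1+|\tau|)\exp\big(-c\tau^2(1+|\tau|)^{-3/2}\big),
\]
which is integrable in $\tau$. For $|\theta|\ge\theta_0$, Lemma~\ref{lem:far} gives $V|I(\theta)|\le e^{-ch+o(h)}$, because $\delta\ge h^{-2}$ and $y(r)\to1$.

\emph{Fixed $k$.} For $r=\zeta/h$ with $\zeta>0$ fixed, Lemma~\ref{lem:inside} gives $d_h(r)/r^{h+1}\to e^\zeta$. These polynomials in $\zeta$ have non-negative coefficients, so the coefficients converge by Vitali's theorem.
\end{proof}

\begin{theorem}[Short trees]\label{thm:short}
Let $h\ll n^{1/3}$ and $2^h-n\gg h$. With $G$ as in~\eqref{eq:G}, define $v$ by $G'(v)=n/2^h$. Then
\[N_{h,n}\sim\frac{2\exp\big(2^hG(v)-nv\big)}{\sqrt{2\pi\,2^hG''(v)}}.\]
\end{theorem}
\begin{proof}
Use the setting of Proposition~\ref{prop:growth} for the sequence $v$, and put $k=h-m$. Let $\nu=n$ if $P_j=y_j$, and $\nu=2^h-n$ if $P_j=Y_j$. Then $[z^n]y_h=[z^\nu]P_h$, and~\eqref{eq:gG} gives $\nu\kappa=2^kg'(0)\asymp2^k$.

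We have $k\to\infty$. This is clear if $m$ is fixed. Otherwise $\nu\asymp2^{h-m}m^3$ or $\nu\asymp2^{h-m}m$. An upper bound on $h-m$ would then force $n=O(h^3)$ or $2^h-n=O(h)$, against the hypotheses.

By Cauchy's formula,
\[[z^n]y_h=\frac{\kappa x^{-\nu}}{2\pi}\int_{-\pi/\kappa}^{\pi/\kappa}Q_k(i\tau)e^{-i\nu\kappa\tau}d\tau .\]
Choose $\delta$ so small that $\Re g(i\tau)\le g(0)-c\tau^2$ for $|\tau|\le\delta$. By Proposition~\ref{prop:growth}$(i)$ and Laplace's method, the integral over $|\tau|\le\delta$ is equivalent to $p_k\sqrt{2\pi/(2^kg''(0))}$. On the rest of the circle, integrate by parts once. Since $\nu\kappa\ge c$, Proposition~\ref{prop:growth}$(iii)$ bounds that part by $O(p_ke^{-c2^k})$. Therefore
\begin{equation}\label{eq:atmost}
[z^n]y_h\sim\frac{\kappa\,x^{-\nu}p_k}{\sqrt{2\pi\,2^kg''(0)}}\sim\frac{e^{-nv}y_h(e^v)}{\sqrt{2\pi\,2^hG''(v)}},
\qquad y_h(e^v)\sim2e^{2^hG(v)}.
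\end{equation}

It remains to see that $[z^n]y_{h-1}$ is negligible. If $v\to\log\rho$, integration by parts on the whole circle bounds it by $C\kappa x^{-n}L_{k-1}=O(\kappa x^{-n}3^k\sqrt{p_k})$, which suffices. Otherwise, bound it by $e^{-nv}y_{h-1}(e^v)\le e^{-nv}\sqrt{2y_h(e^v)}$. This suffices too, because then $y_h(e^v)\ge\exp(c2^h)$, while $2^hG''(v)\asymp2^k\kappa^{-2}=O(2^h)$.
\end{proof}

On the logarithmic scale, the lower tail has a simple expression across the transition at $n^{1/3}$.

\begin{corollary}
If $h-\log_2n\to\infty$ and $h\ll\sqrt n$, then
\[\log\big(\sqrt n\;\Pr(H_n=h)\big)\sim-\frac{4\pi^2n}{\lambda^2(h-\log_2n)^2}.\]
\end{corollary}
\begin{proof}
If $n=O(h^3)$, this follows from Theorem~\ref{thm:theta}. If $n\gg h^3$, Theorem~\ref{thm:short} applies with $v\to\log\rho$. In its proof $n\asymp2^km^3$, so $m\sim h-\log_2n$. Also $n(v-\log\rho)\sim4\pi^2n/(\lambda^2m^2)\asymp2^km$. The other factors in~\eqref{eq:atmost} and~\eqref{eq:otter} contribute $O(2^k+\log m)$ to the logarithm.
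\end{proof}

Only nearly complete trees are left. Here the P\'olya term of~\eqref{eq:recY} affects the leading order, and it produces the Euler numbers. Clearly $N_{h,2^h}=1$.

\begin{theorem}[Nearly complete trees]\label{thm:full}
Define $\alpha_k$ by $\sum_{k\ge1}\alpha_kx^{k-1}=\sec x+\tan x$. For any fixed $C$, uniformly for $1\le k\le Ch$,
\[N_{h,2^h-k}\sim\alpha_k\,h^{k-1}\Big(\frac{e^{\tb}}h\Big)^{k/h}\psi\Big(\frac kh\Big).\]
\end{theorem}
\begin{proof}
For $k<2^{h-1}$, a tree with $2^h-k$ leaves has height at least $h$. So $N_{h,2^h-k}=[u^k]Y_h$.

Suppose that $k\to\infty$. Lemma~\ref{lem:coef} in Case~II gives
\[[u^k]Y_h\sim\frac2h\Big(\frac2\pi\Big)^k(h-\log h+\tb)^k\,\psi\Big(\frac kh\Big).\]
This is the claim, since $(h-\log h+\tb)^k\sim h^k(e^{\tb}/h)^{k/h}$, and since the pole of $\sec x+\tan x$ at $\pi/2$ gives $\alpha_k\sim2(2/\pi)^k$.

Suppose that $k$ is fixed, and put $a_{k,j}=[u^k]Y_j$. We have $a_{1,j}=1$. For $k\ge2$ and large $j$, \eqref{eq:recY} gives
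\[a_{k,j+1}-a_{k,j}=\frac12\sum_{0<l<k}a_{l,j}a_{k-l,j}+\frac12a_{k/2,j},\]
where the last term is absent for odd $k$. That term affects the leading order only when $k=2$. By induction on $k$, $a_{k,j}\sim\alpha_k'j^{k-1}$, where $f(x)=\sum\alpha_k'x^{k-1}$ satisfies $f'=\frac12(f^2+1)$ and $f(0)=1$. Hence $f=\sec+\tan$. The last two factors of the statement tend to~$1$, and the proof is complete.
\end{proof}

\end{document}
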